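\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}
\newtheorem{satz}{Theorem}
\newtheorem{folge}[satz]{Corollary}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}

\newcommand{\Name}[1]{\textsc{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Conformal Generators as Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be $PSO(4,2)$ or $PSL(2,\mathbb{R})$, and let $U$ be a positive
energy representation of $C$ which normalises a \Name{von Neumann} algebra
$\A$. By a theorem of \Name{K\"oster}, $U$ factorises uniquely into two
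representations of the universal covering group, one in $\A$ and one in
$\A'$. We give a simple proof. On the vectors of finite energy we split the
conformal Hamiltonian by \Name{Fourier} series and then all other generators
by linear algebra. \Name{Nelson}'s criterion integrates the two parts.

Neither \Name{Borchers}' theorem nor any cohomology of groups, lifting
theorem for ray representations or direct integral is used. The
\Name{Hilbert} space need not be separable.
\end{abstract}

\section{Introduction}

When a conformal quantum field theory is contained in a larger one, it
inherits its symmetry operators from the larger theory. One would like to
know which part of these operators is observable in the smaller theory. For
current algebras the answer is given by the \Name{Coset} construction
\cite{GKO}: each generator is the sum of a term built from the subtheory and
a term commuting with it. \Name{K\"oster} \cite{K} showed that for global
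conformal transformations such a decomposition always exists. His
``\Name{Borchers-Sugawara} construction'' needs only a representation $U$ of
positive energy and a \Name{von Neumann} algebra $\A$ normalised by it.

The proof in \cite{K} rests on two substantial results. The first is
\Name{Borchers}' theorem \cite{B66}, originally derived from the innerness
of norm continuous automorphism groups \cite{KR}. It provides operators in
$\A$ implementing translations and special conformal transformations. These
generate a central extension of the conformal group, which is split over the
covering group by the second result, the version of \Name{Moore}'s
measurable cohomology due to \Name{Brunetti, Guido and Longo} \cite{BGL}.

The other treatments known to us also lead to a lifting problem for groups.
For $PSL(2,\mathbb{R})$ one can multiply \Name{Borchers}' operators to a
continuous ray representation with cocycle in the centre of $\A$ and lift it
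(see the remarks in \cite[section 3]{K}, and \cite{Kth}). Such a lifting is
carried out in \cite{DFK} by disintegrating over the centre and lifting in
almost every fibre. \Name{Grundling and Neeb} \cite[section 7]{GN} consider
general \Name{Lie} groups and describe the obstructions to a non-abelian
\Name{Borchers-Arveson} theorem in terms of central extensions.

We use the conformal Hamiltonian $H$ in place of the translations. Its
spectrum consists of non-negative integers, and this helps three times.
First, an inner implementation of $e^{itH}$ can be written down directly.
Second, all operators of interest act on the algebraic sum of the
eigenspaces of $H$, so that we may split the generators and never meet a
cocycle. Third, the \Name{Laplace} operator of each part is a direct sum of
bounded operators, so that \Name{Nelson}'s integrability criterion \cite{N}
applies without any estimate. Apart from this criterion we assume only basic
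facts on operators and \Name{Lie} groups. No result of \cite{K} is assumed.

Most ingredients are classical. The estimate in proposition \ref{domain} is
the usual one for ladder operators. The uniqueness argument of proposition
\ref{unique} is \Name{K\"oster}'s. Lemma \ref{rot} is the periodic case of
the construction of spectral resolutions due to \Name{Arveson} \cite{A} (see
also \cite{B74}), which in this case takes a few lines. The use of the
\Name{Casimir} element is taken from the standard proof of
\Name{Whitehead}'s lemmas \cite[chapter III]{J}, and the idea of removing
central ambiguities in the \Name{Lie} algebra goes back to \Name{Bargmann}
\cite{Ba}. What we have not found in the literature is the resulting route
to the theorem, in particular the passage from $H$ to all generators in
lemma \ref{split}.

\section{Preparations and first observations}

Both groups are of the form $C=SO_0(d,2)/\mathrm{centre}$, with $d=4$ and
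$d=1$, respectively. Everything below holds for any $d\geq1$, $d\neq 2$. We
write $\mathbf{p}:\Ct\to C$ for the universal covering and
$\g=\mathfrak{so}(d,2)$ for the \Name{Lie} algebra, which is simple. Label
the two timelike axes by $0,0'$ and the others by $1,\dots,d$. In terms of
matrix units, a basis of $\g$ is
\begin{gather*}
 h=E_{0'0}-E_{00'},\qquad m_{jk}=E_{jk}-E_{kj}\quad(j<k),\\
 x_j=E_{0j}+E_{j0},\qquad y_j=E_{0'j}+E_{j0'}.
\end{gather*}
We shall need the relations
\begin{equation}\label{rel}
 [h,x_j]=y_j,\quad [h,y_j]=-x_j,\quad [h,m_{jk}]=0,\quad [x_j,y_j]=-h .
\end{equation}
Since also $[x_j,x_k]=m_{jk}$, the $x_j$ and $y_j$ generate $\g$.

Throughout, $U$ is a strongly continuous unitary representation of $C$ on a
\Name{Hilbert} space $\Hi$, and $\A$ is a \Name{von Neumann} algebra on
$\Hi$ with $U(g)\A U(g)^*=\A$ for all $g$. Then $U$ normalises $\A'$, too.
We put $\alpha_g=\mathrm{Ad}\,U(g)$ and $R(t)=\exp th$. The conformal
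Hamiltonian is given by $U(R(t))=e^{itH}$.\footnote{The orientation of $R$
is immaterial for (\ref{rel}), which is invariant under
$(h,y_j)\mapsto(-h,-y_j)$.}

We assume the \emph{spectrum condition} $H\geq0$. This covers its other
formulations, $P_0\geq0$ or $-K_0\geq0$, by the generators of translations
and special conformal transformations in time direction. Indeed, $P_0$ and
$-K_0$ are unitarily conjugate, and $2H=P_0-K_0$ on the smooth vectors,
which form a core for $H$.

As $R(2\pi)=1$, the space $\Hi$ is the orthogonal sum of the eigenspaces
$\Hi_n=\ker(H-n)$, $n\in\mathbb{Z}$, and $\Hi_n=0$ for $n<0$. The
eigenspaces may have infinite dimension. Their \emph{algebraic} sum $\D$ is
the space of vectors of finite energy. An \emph{operator on $\D$} will
always mean a linear map of $\D$ into itself.

We show first that $\g$ acts on $\D$. Then we turn to integrability and to
uniqueness.

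\begin{prop}\label{domain}
For $x\in\g$ the skew-adjoint generator of $U(\exp tx)$ is defined on $\D$
and restricts to an operator $u(x)$ on $\D$. The map $u$ is a representation
of $\g$.
\end{prop}

\begin{pf}
Consider the generators $u(x)$ on the dense space of smooth vectors first.
The projection $\frac1{2\pi}\int_0^{2\pi}e^{-int}U(R(t))\,dt$ onto $\Hi_n$
preserves smoothness, so the smooth vectors in $\Hi_n$ form a dense subspace
$\Hi_n^\infty$. The operators $L_j^\pm=\pm u(x_j)-iu(y_j)$ are formal
adjoints of each other, and (\ref{rel}) gives
\begin{equation}\label{ladder}
 [H,L_j^\pm]=\pm L_j^\pm,\qquad [L_j^-,L_j^+]=2H .
\end{equation}
Thus $L_j^\pm$ maps $\Hi_n^\infty$ into $\Hi_{n\pm1}^\infty$. Let
$c_n\in[0,\infty]$ be the norm of $L_j^+$ on $\Hi_n^\infty$. By adjointness
$L_j^-$ has norm $c_{n-1}$ on $\Hi_n^\infty$. From
\[
 \|L_j^+\xi\|^2=\|L_j^-\xi\|^2+2n\|\xi\|^2,\qquad \xi\in\Hi_n^\infty,
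\]
we get $c_n^2\leq c_{n-1}^2+2n$ for $n\geq0$. Since $c_{-1}=0$, all $c_n$
are finite.

Every $u(x)$ is a polynomial in the $L_j^\pm$, so it maps $\Hi_n^\infty$
boundedly into a finite sum of eigenspaces. As the generators are closed,
the same holds on all of $\Hi_n$. Linearity in $x$ and the commutation
relations extend to $\Hi_n$ by continuity.
\end{pf}

\Name{Nelson}'s criterion \cite[theorem 5]{N} reads as follows. \emph{Let
$\rho$ represent a finite dimensional real \Name{Lie} algebra by
skew-symmetric operators on a common dense invariant domain. Suppose that
$\Delta=\sum_a\rho(e_a)^2$ is essentially selfadjoint for some basis
$(e_a)$. Then every $\rho(x)$ is essentially skew-adjoint, and the
corresponding simply connected group has a strongly continuous unitary
representation $W$ with $W(\exp x)=\exp\overline{\rho(x)}$.} If this
conclusion holds, we say that $\rho$ \emph{integrates} to $W$.

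\begin{prop}\label{integ}
Let $\rho$ be a representation of $\g$ by skew-symmetric operators on $\D$
with $[u(h),\rho(x)]=\rho([h,x])$ for all $x\in\g$. Then $\rho$ integrates
to a representation of $\Ct$.
\end{prop}

\begin{pf}
Form $\Delta$ with the basis above. By (\ref{rel}), $u(h)=iH$ commutes with
$\rho(h)$, $\rho(m_{jk})$ and $\rho(x_j)^2+\rho(y_j)^2$, hence with
$\Delta$. So $\Delta$ restricts to an everywhere defined symmetric, and
therefore selfadjoint, operator on each \Name{Hilbert} space $\Hi_n$. Thus
$(\Delta\pm i)\D=\D$, and $\Delta$ is essentially selfadjoint.
\end{pf}

Following \cite{K}, we call a representation $W$ of $\Ct$ by unitaries of
$\A$ an \emph{inner implementing representation} for $\A$ if
$\mathrm{Ad}\,W(g)=\alpha_{\mathbf{p}(g)}$ on $\A$.

\begin{prop}\label{unique}
There is at most one inner implementing representation for $\A$.
\end{prop}

\begin{pf}
Given two of them, $z(g)=W_1(g)^*W_2(g)$ lies in $\A\cap\A'$. Hence $z$ is a
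homomorphism of $\Ct$ into an abelian group. It is trivial, since a
connected \Name{Lie} group with $\g=[\g,\g]$ is generated by commutators.
\end{pf}

\section{Carrying out the construction}

We split the rotations first, then the \Name{Lie} algebra, and finally the
group.

\begin{lemma}\label{rot}
There are unitaries $V(t)\in\A$ and $V'(t)\in\A'$ with $V(0)=V'(0)=1$ and
$V(t)V'(t)=U(R(t))$. Applied to vectors of $\D$ they are differentiable at
$t=0$. Their derivatives $iN$, $iN'$ are operators on $\D$, and $N+N'=H$ on
$\D$.
\end{lemma}

\begin{pf}
For $n\in\mathbb{Z}$ let $Q_n$ be the projection onto the closed span of the
sets $\A'\Hi_m$, $m\leq n$. This subspace is invariant under $\A'$ and
$U(R(t))$, so $Q_n$ lies in $\A$ and commutes with $U(R(t))$. The $Q_n$
vanish for $n<0$ and increase to $1$. We may therefore define unitaries by
\[
 q_n=Q_n-Q_{n-1},\qquad V(t)=\sum_n e^{int}q_n\in\A,\qquad
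 V'(t)=V(t)^*U(R(t)).
\]
Each $q_n$ leaves $\Hi_m$ invariant and vanishes on it unless
$0\leq n\leq m$. This gives the statements on derivatives, with
$N=\sum_n nq_n$.

It remains to show $V'(t)\in\A'$. Suppose $a\in\A$ has degree
$k\in\mathbb{Z}$, meaning $\alpha_{R(t)}(a)=e^{ikt}a$. Then $a$ maps $\Hi_m$
into $\Hi_{m+k}$ and commutes with $\A'$, so $aQ_n=Q_{n+k}aQ_n$. In the same
way $a^*Q_{n+k}=Q_na^*Q_{n+k}$. Taking the adjoint of the second equation
and comparing, we find
\[
 aQ_n=Q_{n+k}a\qquad(n\in\mathbb{Z}).
\]
Hence $V(t)aV(t)^*=e^{ikt}a=\alpha_{R(t)}(a)$, that is, $V'(t)$ commutes
with $a$.

For arbitrary $a\in\A$, the $k$-th \Name{Fourier} coefficient of
$s\mapsto\alpha_{R(s)}(a)$ is an element of $\A$ of degree $k$. So all
\Name{Fourier} coefficients of the weakly continuous periodic function
$s\mapsto[V'(t),\alpha_{R(s)}(a)]$ vanish, and $[V'(t),a]=0$.
\end{pf}

We need a weak notion of affiliation. For $\M=\A$ or $\M=\A'$, let
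$\ell(\M)$ be the real vector space of operators $T$ on $\D$ which satisfy
\begin{equation}\label{aff}
 \ip{T\xi}{b\eta}+\ip{\xi}{bT\eta}=0
 \qquad\text{for all } b\in\M',\ \xi,\eta\in\D .
\end{equation}
Here $b$ need not preserve $\D$. The case $b=1$ says that $T$ is
skew-symmetric.

\begin{lemma}\label{split}
There are representations $\pi$, $\pi'$ of $\g$ on $\D$, with values in
$\ell(\A)$ and $\ell(\A')$ respectively, such that $u=\pi+\pi'$ and
$[\pi(x),\pi'(y)]=0$ for all $x,y\in\g$.
\end{lemma}

\begin{pf}
We regard the operators on $\D$ as a real $\g$-module, on which $x$ acts by
$T\mapsto[u(x),T]$.

\emph{Two commuting submodules.} Let $T\in\ell(\M)$ and $X=u(x)$. Replace
$b$ in (\ref{aff}) by $U(\exp tx)^*\,b\,U(\exp tx)\in\M'$ and differentiate
at $t=0$. This is allowed as $\xi,\eta,T\xi,T\eta\in\D$, and it gives
\[
 \ip{XT\xi}{b\eta}+\ip{T\xi}{bX\eta}+\ip{X\xi}{bT\eta}+\ip{\xi}{bXT\eta}=0 .
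\]
By (\ref{aff}) the two middle terms equal $-\ip{\xi}{bTX\eta}$ and
$-\ip{TX\xi}{b\eta}$. So $[X,T]$ satisfies (\ref{aff}), and $\ell(\M)$ is a
submodule. Together with the \Name{Jacobi} identity this shows that
\[
 \fa=\ell(\A),\qquad
 \fb=\{S\in\ell(\A') : [S,T]=0\text{ for all }T\in\fa\}
\]
are submodules. They commute by definition.

\emph{Their sum contains $u(\g)$.} Differentiating
$\ip{V(t)\xi}{bV(t)\eta}=\ip{\xi}{b\eta}$ for $b\in\A'$ shows $iN\in\fa$.
Likewise $iN'\in\ell(\A')$. For $T\in\fa$, put $b=V'(t)$ in (\ref{aff}) and
differentiate:
\[
 \ip{T\xi}{iN'\eta}+\ip{\xi}{iN'T\eta}=0 .
\]
As $T$ is skew-symmetric, this means $[iN',T]=0$. Thus $iN'\in\fb$. Now
$\{x\in\g : u(x)\in\fa+\fb\}$ is an ideal which contains $h$. By simplicity
it is all of $\g$.

\emph{A canonical decomposition.} Let $(e_a)$, $(e^a)$ be dual bases of $\g$
for the \Name{Killing} form, and let
\[
 \Gamma(T)=\sum_a\,[u(e_a),[u(e^a),T]]
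\]
be the action of the \Name{Casimir} element. It commutes with the action of
$\g$ and preserves $\fa$ and $\fb$. We have $\Gamma(u(x))=u(x)$, since the
\Name{Casimir} element is the identity in the adjoint representation.
Moreover $\Gamma$ vanishes on $\fa\cap\fb$, because an element of this
intersection commutes with $\fa+\fb\supset u(\g)$.

Given $x\in\g$, write $u(x)=T+S$ with $T\in\fa$, $S\in\fb$, and put
\[
 \pi(x)=\Gamma(T)\in\fa,\qquad \pi'(x)=\Gamma(S)\in\fb .
\]
Another choice changes $T$ and $S$ by elements of $\fa\cap\fb$. Hence $\pi$
and $\pi'$ are well defined and linear. Their values commute, and
$\pi+\pi'=u$. Finally, for $y\in\g$ we may compute $\pi([y,x])$ from the
decomposition $u([y,x])=[u(y),T]+[u(y),S]$:
\begin{equation}\label{cov}
 \pi([y,x])=\Gamma([u(y),T])=[u(y),\pi(x)]=[\pi(y),\pi(x)] .
\end{equation}
The same computation with $S$ applies to $\pi'$.
\end{pf}

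\begin{satz}[main theorem of \cite{K}]\label{main}
Let $U$ be a strongly continuous unitary representation of $C$ on a
\Name{Hilbert} space $\Hi$ which satisfies the spectrum condition and
normalises the \Name{von Neumann} algebra $\A$. Then $\A$ and $\A'$ each
have exactly one inner implementing representation of $\Ct$. These
representations, $U^{\A}$ and $U^{\A'}$, are strongly continuous, and
\[
 U^{\A}(g)\,U^{\A'}(g)=U(\mathbf{p}(g)),\qquad g\in\Ct .
\]
\end{satz}

\begin{pf}
Proposition \ref{integ} applies to $u$, and by (\ref{cov}) also to $\pi$ and
$\pi'$. Let $U^{\A}$ and $U^{\A'}$ be the strongly continuous unitary
representations to which $\pi$ and $\pi'$ integrate.

Let $T=\pi(x)$ and $b\in\A'$. Since $T^*=-\overline T$, equation (\ref{aff})
says that for $\eta\in\D$ the vector $b\eta$ lies in the domain of
$\overline T$ and $\overline Tb\eta=bT\eta$. Hence
$b\overline T\subset\overline Tb$, and $b$ commutes with
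$\exp\overline T=U^{\A}(\exp x)$. The exponentials generate $\Ct$, so
$U^{\A}$ takes its values in $\A''=\A$. In the same way $U^{\A'}$ takes its
values in $\A'$.

The product $U^{\A}U^{\A'}$ is therefore a representation. Its generator in
direction $x$ extends $\pi(x)+\pi'(x)=u(x)$, and so does the generator of
$U\circ\mathbf{p}$. Since $u(x)$ is essentially skew-adjoint on $\D$, the
generators coincide. Thus $U^{\A}U^{\A'}=U\circ\mathbf{p}$. It follows that
$U^{\A}$ implements $\alpha$ on $\A$ and that $U^{\A'}$ does so on $\A'$.
Uniqueness is proposition \ref{unique}, applied to $\A$ and to $\A'$.
\end{pf}

\noindent\emph{Remark:} The construction is explicit. The operator
$\pi(h)-iN=iN'-\pi'(h)$ lies in $\fa\cap\fb$ and so commutes with $u(\g)$.
By (\ref{cov}) we get $\pi([h,x])=[iN,u(x)]$. The counterparts of $L_j^\pm$
and $H$ in the representation $\pi$ are therefore
\[
 L_j^{\pm,\A}=\pm[N,L_j^\pm],\qquad
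 H^{\A}=\tfrac12\,[L_j^{-,\A},L_j^{+,\A}] .
\]

\section{Inspecting the result}

The proof of the main theorem is complete. Two further properties
established in \cite{K}, positivity of energy and invariance of vacuum
vectors, can be read off from the operators $L^{\pm,\A}=L_1^{\pm,\A}$ and
$H^{\A}$. These satisfy (\ref{ladder}). By (\ref{cov}) they map $\Hi_n$ into
$\Hi_{n\pm1}$ and $\Hi_n$, respectively, and by the closed graph theorem
they are bounded on $\Hi_n$. By symmetry it suffices to argue for $\A$.

\begin{folge}
The representations $U^{\A}$ and $U^{\A'}$ have positive energy.
\end{folge}

\begin{pf}
Assume $H^{\A}\geq0$ on $\Hi_{n-1}$, which is trivial for $n=0$. Let
$\xi\in\Hi_n$ lie in the spectral subspace of $H^{\A}$ for $(-\infty,0)$.
The intertwining relation $L^{-,\A}H^{\A}=(H^{\A}+1)L^{-,\A}$ gives
$L^{-,\A}\xi=0$. Then $2\ip{\xi}{H^{\A}\xi}=\|L^{+,\A}\xi\|^2\geq0$, which
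forces $\xi=0$. By induction $H^{\A}$ is positive on its core $\D$.
\end{pf}

\begin{folge}
A vector $\Omega$ fixed by $U$ is fixed by $U^{\A}$ and $U^{\A'}$.
\end{folge}

\begin{pf}
We have $\Omega\in\Hi_0$ and $u(\g)\Omega=0$. By (\ref{cov}) the elements
$x$ with $\pi(x)\Omega=0$ form an ideal in the simple \Name{Lie} algebra
$\g_{\mathbb{C}}$. This ideal is not zero, since
$L^{-,\A}\Omega\in\Hi_{-1}=0$. Hence $\pi(\g)\Omega=0$.
\end{pf}

\section{Discussion}

The simplification lies in what has to be proved altogether. The argument
printed in \cite{K} is brief because it imports \Name{Borchers}' theorem and
the extension theory of \cite{BGL}. Here the first is replaced by the
identity $aQ_n=Q_{n+k}a$. The second is replaced by one application of the
\Name{Casimir} element, followed by \Name{Nelson}'s criterion, a general
fact on \Name{Lie} algebras of operators which involves neither positivity,
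innerness nor central extensions. The centre of $\A$ is never disintegrated
and no measurable choices are made, so separability is not needed. The proof
also covers the groups $SO_0(d,2)/\mathrm{centre}$ for all $d\geq3$, as was
expected in \cite{K}.

We have used that $U$ represents $C$ itself, which is the hypothesis of the
main theorem of \cite{K}. The alternative derivation for $PSL(2,\mathbb{R})$
mentioned there also admits representations of $\Ct$ as its starting point.
In that setting $H$ may have continuous spectrum, and we have not treated
it.

\end{document}
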